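# The truncated Toeplitz model problem for complex symmetric operators: a solution in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every complex symmetric $n\times n$ matrix is unitarily equivalent to a direct sum of truncated Toeplitz operators if and only if $n\le5$. Almost every one is if and only if $n\le7$. In each dimension $6\le n\le\infty$ we give an explicit irreducible complex symmetric operator that is not even a direct summand of a direct integral of truncated Toeplitz operators. We also prove that every finite-dimensional direct summand of a truncated Toeplitz operator, on an arbitrary model space, is unitarily equivalent to a truncated Toeplitz operator.

## 1. Introduction

An operator is *complex symmetric* if it has a symmetric matrix in some orthonormal basis. For a nonconstant inner function $\theta$, let $P_\theta$ be the projection onto $\mathcal K_\theta=H^2\ominus\theta H^2$. A *truncated Toeplitz operator* (TTO) is a bounded operator on $\mathcal K_\theta$ that agrees with $f\mapsto P_\theta(\varphi f)$ on the dense subspace $\mathcal K_\theta\cap H^\infty$, for some $\varphi\in L^2$. The TTOs on $\mathcal K_\theta$ form a self-adjoint linear space of complex symmetric operators [12].

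Garcia [5] asked for a model theory of complex symmetric operators comparable to the spectral theorem, and suggested that TTOs might provide it. Garcia and Ross [8] asked whether every symmetric matrix is unitarily equivalent to a direct sum of TTOs.

**Previous results.** TTO models exist for normal and rank-one operators [2], certain tensor products [15], and nilpotents of order two [6]. Garcia, Poore and Ross [7] gave a positive answer for $n\le3$. O'Loughlin [11] recently gave a negative answer for $n\ge10$, by a nonconstructive dimension count. That leaves the dimensions $4,\dots,9$. It also leaves the possibility that every complex symmetric operator is a direct summand of a larger TTO, or of a direct integral of TTOs.

**New results.** Say that an operator *has a TTO model* if it is unitarily equivalent to the restriction of a direct integral of TTOs to a reducing subspace. This includes direct sums of TTOs and all their direct summands.

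**Theorem A.**

1. If $n\le5$, every irreducible symmetric $n\times n$ matrix is unitarily equivalent to a TTO, and every symmetric $n\times n$ matrix is unitarily equivalent to a direct sum of TTOs.
2. For each $6\le n\le\infty$ there is an explicit irreducible, trace class, complex symmetric operator $T_n$ on an $n$-dimensional Hilbert space that has no TTO model. The smallest is
$$T_6=\begin{pmatrix}0&0&0&0&i&0\\0&0&0&0&0&i\\0&0&0&0&1&0\\0&0&0&0&i&1\\i&0&1&i&0&0\\0&i&0&1&0&0\end{pmatrix}.$$

**Theorem B.** Outside a proper real algebraic subset, a symmetric $n\times n$ matrix is unitarily equivalent to a TTO if $n\le7$, and has no TTO model if $n\ge8$.

**Theorem C.** The restriction of any TTO to a nonzero finite-dimensional reducing subspace is unitarily equivalent to a TTO. An irreducible matrix that has a TTO model is unitarily equivalent to a single TTO.

Thus the Garcia–Ross question is settled in every dimension, and there is no spectral theorem for complex symmetric operators with scalar-valued TTOs as its building blocks.

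The proof of Theorem B for $n=7$ shows that a general net of quadrics in $\mathbb P^6$ is apolar to exactly seven rational normal sextics. Since seven is odd, a general real net has a real one. The proof for $n=6$ shows that a general net in $\mathbb P^5$ has an apolar rational normal quintic, a question raised by Chipalkatti [1, §7]. The analogous twisted cubics for $n=4$ are parametrized by Mukai's Fano threefold [13], although we do not use this.

## 2. Shifts

Let $U$ be a hyperplane in an $n$-dimensional space $V$, and let $\iota:U\to V$ be the inclusion. Call a linear map $X:U\to V$ *simple* if it has no eigenvector, and *scalar* if it is a multiple of $\iota$. Write $\mathcal P_n$ for the polynomials in $x$ of degree less than $n$.

**Lemma 2.1.** Over $\mathbb C$, every simple map is isomorphic to multiplication by $x$ from $\mathcal P_{n-1}$ to $\mathcal P_n$.

*Proof.* Extend $X$ arbitrarily to $V$. The $n-1$ linear conditions $h,Xh,\dots,X^{n-2}h\in U$ have a solution $h\ne0$. A linear dependence among $h,\dots,X^{n-1}h$ would give a nonzero invariant subspace inside $U$, and hence an eigenvector. ∎

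Let $T$ be an operator on a finite-dimensional Hilbert space $V$. A *shift for $T$* is a map $X:U\to V$ as above such that
$$\langle Xu,u'\rangle=\langle u,Xu'\rangle,\qquad \langle TXu,u'\rangle=\langle Tu,Xu'\rangle\qquad(u,u'\in U).$$
The following is a coordinate-free form of Sarason's shift-invariance criterion [12].

**Proposition 2.2.** $T$ is unitarily equivalent to a TTO if and only if it has a simple shift.

*Proof.* By Lemma 2.1, a simple shift exists exactly when the forms $\langle\cdot,\cdot\rangle$ and $\langle T\cdot,\cdot\rangle$ both have Hankel matrices in some basis.

A sesquilinear form on $\mathcal P_n$ is Hankel in the monomial basis exactly when it is $L(pq^\#)$ for a linear functional $L$, where $q^\#(x)=\overline{q(\bar x)}$. Put $t_j=(x-i)^j(x+i)^{n-1-j}$. The products $t_jt_k^\#$ depend only on $j-k$ and run through a basis of $\mathcal P_{2n-1}$. So the Hankel forms are precisely the forms that are Toeplitz in the basis $(t_j)$. Hence a simple shift exists exactly when both forms are Toeplitz in some basis.

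An $n$-dimensional model space has a basis $z^j/q(z)$, $0\le j<n$, in which both forms are Toeplitz for every TTO. Conversely, by the Bernstein–Szegő theorem, every positive definite Toeplitz matrix is the Gram matrix of such a family, with $\deg q<n$ and $q$ zero-free in $\overline{\mathbb D}$. This family spans $\mathcal K_\theta$ for $\theta=z^n\overline{q(1/\bar z)}/q$. The symbols $|q|^2\psi$, with $\psi$ a trigonometric polynomial, realize every Toeplitz form. ∎

Suppose now that $T=A+iB$ with $A,B$ real symmetric, and put $\mathcal N=\operatorname{span}_{\mathbb R}(I,A,B)$. A *real shift* is a map $X:U\to\mathbb R^n$ on a real hyperplane such that
$$\langle QXu,u'\rangle=\langle QXu',u\rangle\qquad(Q\in\mathcal N,\ u,u'\in U).\tag{2.1}$$
Its complexification is a shift for $T$. Eigenvalues of shifts are real, so complexification preserves simplicity.

**Lemma 2.3.** An irreducible symmetric matrix that has a simple shift has a simple real shift.

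*Proof.* Take a basis in which both forms are Hankel. The antilinear map $C$ fixing this basis is a conjugation with $CTC=T^*$. Its product with the standard conjugation is a unitary commuting with $T$, so it is scalar. After multiplication by a common constant, the basis is therefore real. ∎

## 3. Reducing subspaces: proof of Theorem C

Let $H\subset H^2$ be any subspace of finite dimension $n\ge1$. For $w\in\mathbb D$ put
$$\kappa_w(z)=\frac{z+w}{z-w},\qquad M(w)f=P_H(\kappa_wf)\quad(f\in H).$$
Let $k_w\in H$ represent evaluation at $w$, and let $U_w=H\ominus\mathbb Ck_w$.

The entries of $M$ are Herglotz integrals of $L^1$ functions, so they are holomorphic and in the Nevanlinna class. Also $M(0)=I$, and $\langle\operatorname{Re}M(w)f,f\rangle$ is the Poisson integral of $|f|^2$. Hence
$$\operatorname{Re}M(w)\ge k_w\otimes k_w.$$
By Fatou's theorem, for almost every $\zeta\in\mathbb T$ the radial limits $M(\zeta)$ and $k_\zeta\neq0$ exist, and $\operatorname{Re}M(\zeta)=k_\zeta\otimes k_\zeta$. Thus $M(\zeta)^*=-M(\zeta)$ on the hyperplane $U_\zeta=H\ominus\mathbb Ck_\zeta$, and
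$$X_\zeta=iM(\zeta)|_{U_\zeta}$$
satisfies $\langle X_\zeta u,u'\rangle=\langle u,X_\zeta u'\rangle$.

**Lemma 3.1.** $X_\zeta$ is simple for almost every $\zeta$.

*Proof.* Define $O(w):H\to\mathbb C^n$ by $O(w)f=(\langle M(w)^jf,k_w\rangle)_{0\le j<n}$. Its kernel is the largest $M(w)$-invariant subspace of $U_w$. The function $\det O$ is in the Nevanlinna class, so it suffices to show that it is not identically zero.

Suppose it is. Off a discrete set, $\ker O(w)$ has constant dimension $d\ge1$. Its Plücker coordinates are meromorphic, so it extends to a holomorphic family $E(w)$, $w\in\mathbb D$, of $d$-dimensional subspaces. By continuity, each $E(w)$ is $M(w)$-invariant and orthogonal to $k_w$.

The function $m(w)=\operatorname{tr}(M(w)|_{E(w)})$ is holomorphic, and $m(0)=d$. Its real part is the trace of the compression to $E(w)$ of the positive operator $\operatorname{Re}M(w)-k_w\otimes k_w$. If $f_1,\dots,f_n$ is an orthonormal basis of $H$, it follows that
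$$\operatorname{Re}m(w)\le\operatorname{Re}\operatorname{tr}M(w)-\sum_j|f_j(w)|^2.$$
Averaging over $|w|=r$ and letting $r\to1$ gives $d\le n-n=0$, a contradiction. ∎

Let $\tilde g=\theta\,\overline{zg}$ be the usual conjugation on $\mathcal K_\theta$. If $f\in\mathcal K_\theta$ and $f(w)=0$, then $\kappa_wf\in\mathcal K_\theta$, by backward shift invariance. Applying the conjugation, $\tilde g(w)=0$ implies $\bar\kappa_wg\in\mathcal K_\theta$. Every TTO $S$ satisfies
$$\langle S(\kappa_wf),g\rangle=\langle Sf,\bar\kappa_wg\rangle\qquad\text{if }f(w)=\tilde g(w)=0.\tag{3.1}$$
Indeed, for bounded $f$ both sides equal $\int\varphi\kappa_wf\bar g$, and bounded functions are dense in $\{f\in\mathcal K_\theta:f(w)=0\}$.

Now suppose that $H\subset\mathcal K_\theta$ reduces $S$, and let $T=S|_H$. For $f,g\in H$, (3.1) becomes
$$\langle TM(w)f,g\rangle=\langle Tf,M(w)^*g\rangle\qquad\text{if }f(w)=\tilde g(w)=0.$$
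We have $\tilde g(\zeta)=\theta(\zeta)\overline{\zeta g(\zeta)}$ almost everywhere. So for almost every $\zeta$, both hyperplanes $\{f(w)=0\}$ and $\{\tilde g(w)=0\}$ of $H$ converge to $U_\zeta$ as $w\to\zeta$ radially. In the limit, $\langle TX_\zeta u,u'\rangle=\langle Tu,X_\zeta u'\rangle$ on $U_\zeta$. Lemma 3.1 and Proposition 2.2 now give the first assertion of Theorem C. The second follows from the next lemma.

**Lemma 3.2.** An irreducible operator that has a TTO model is unitarily equivalent to a direct summand of a single TTO.

*Proof.* Let $S=\int^\oplus S_\omega\,d\mu$, and let $\xi$ be a unit vector in a reducing subspace on which $S$ is irreducible. The vector state $\psi$ of $\xi$ on $C^*(I,S)$ is pure. For each measurable set $\Omega$, the vector functional of $1_\Omega\xi$ is dominated by $\psi$, so it is a multiple of $\psi$. Hence, for almost every $\omega$ and every word $p$,
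$$\langle p(S_\omega,S_\omega^*)\xi_\omega,\xi_\omega\rangle=\|\xi_\omega\|^2\,\psi(p(S,S^*)).$$
Take such an $\omega$ with $\xi_\omega\ne0$. By uniqueness of the GNS representation, $\xi_\omega$ generates the required summand of $S_\omega$. ∎

## 4. The counterexamples: proof of Theorem A(2)

Let $(\epsilon_k)$ be the standard basis of $\mathbb C^n$ or $\ell^2$, and set
$$T_n=(T_6\oplus0)+\sum_{k=7}^n2^{-k}\big(\epsilon_k\epsilon_k^T+\epsilon_k\epsilon_6^T+\epsilon_6\epsilon_k^T\big)=A+iB.$$
This operator is symmetric and trace class. Put $H=\operatorname{span}(\epsilon_1,\dots,\epsilon_4)$, and define $J_0,J_1:\mathbb C^2\to H$ by
$$J_0y=(y_1,y_2,0,0),\qquad J_1y=(-y_2,0,y_1,y_2).$$
Then $H$ is the algebraic direct sum of their ranges.

For real $t$, rows $3$, $4$ and $k\ge7$ of the equation $(A-tB)v=0$ force $v\in H$. Rows $5$ and $6$ then give
$$N_t:=\ker(A-tB)=\operatorname{ran}(J_0+tJ_1).$$
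The four matrices $J_j^*J_i$ are $I$, $\operatorname{diag}(1,2)$, and the negatives of the two off-diagonal matrix units. Hence
$$\operatorname{span}\{J_j^*J_i\}=M_2(\mathbb C).\tag{4.1}$$

**Irreducibility.** A reducing projection $R$ preserves every $N_t$. Letting $t\to\infty$, it also preserves $\operatorname{ran}J_1$. Using $t=0,1,\infty$ we get $RJ_i=J_i\rho$ for a single $2\times2$ matrix $\rho$. Self-adjointness and (4.1) give $G\rho=\rho^*G$ for all $G\in M_2(\mathbb C)$, so $\rho$ is scalar. Thus $R$ or $I-R$ vanishes on $H$.

A closed $A$-invariant subspace containing $H$ contains $\epsilon_5$, $\epsilon_6$ and $\sum_{k\ge7}2^{-k}\epsilon_k$. The last vector is cyclic for $\operatorname{diag}(2^{-k})_{k\ge7}$, so the subspace is everything. Hence $R$ is $0$ or $I$.

**There is no model.** Suppose there is one. By Lemma 3.2 we may assume that $T_n=S|_{\mathcal H}$, where $S$ is a TTO and $\mathcal H\subset\mathcal K_\theta$ reduces $S$. Apply the construction of §3 to the four-dimensional space $H\subset\mathcal H$, and fix $\zeta$ for which $X_\zeta$ is simple.

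Let $Q_t=\operatorname{Re}S-t\operatorname{Im}S$, a self-adjoint TTO. Fix $0\ne v\in N_t$, a point $w$ with $\tilde v(w)\ne0$, and $f\in N_t\cap U_w$. By (3.1), $Q_t(\kappa_wf)$ is orthogonal to the hyperplane $\{g:\tilde g(w)=0\}$ of $\mathcal K_\theta$. It is also orthogonal to $v$, so it is zero. Thus $P_{\mathcal H}(\kappa_wf)\in N_t\subset H$, which means that $M(w)f\in N_t$.

Any two of the spaces $N_t$ span $H$, so $N_t\not\subset U_\zeta$ for all but at most one $t$. For these $t$, letting $w\to\zeta$ radially gives
$$X_\zeta(N_t\cap U_\zeta)\subset N_t.$$
By Lemma 2.1, identify $H$ with $\mathcal P_4$ so that $X_\zeta$ is multiplication by $x$. Each of these $N_t$ then has the form $q_t\mathcal P_2$ for some polynomial $q_t$.

Regard the two columns of $J_0+tJ_1$ as elements of $\mathbb C[t,x]$. Write them as $g\ell_1$ and $g\ell_2$, with $\ell_1,\ell_2$ coprime. For all but finitely many $t$, specialization preserves their coprimality and their degrees in $x$. Since $N_t=q_t\mathcal P_2$, both have degree at most one in $x$.

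If $g$ were independent of $t$, we would have $H\subset g\mathcal P_2$, which is impossible. So $g=g_0+tg_1$, and $\ell_1,\ell_2$ form a basis of $\mathcal P_2$ independent of $t$. Consequently there is a basis $y,y'$ of $\mathbb C^2$ such that
$$J_iy=g_i,\qquad J_iy'=xg_i\qquad(i=0,1).$$
Symmetry of $X_\zeta$ gives $\langle J_j^*J_iy',y\rangle=\langle J_j^*J_iy,y'\rangle$ for all $i,j$. By (4.1), $\langle Gy',y\rangle=\langle Gy,y'\rangle$ for every matrix $G$. This fails when $Gy=0$ and $Gy'=y$. ∎

## 5. Dimensions at most five: proof of Theorem A(1)

By [9], a symmetric matrix is unitarily equivalent to a direct sum of irreducible symmetric matrices and blocks $M\oplus M^T$ with $M$ not complex symmetric. All matrices of size at most two are complex symmetric [7], so the latter blocks do not occur for $n\le5$.

It therefore suffices to find a simple real shift for an irreducible $T=A+iB$ with $2\le n\le5$. We work in $V=\mathbb R^n$. The space $\mathcal N$ has dimension three, and we may replace $A,B$ by any pair that spans $\mathcal N$ together with $I$. Write $\mathcal NE$ for the span of all $Qv$ with $Q\in\mathcal N$ and $v\in E$. Irreducibility gives
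$$\dim\mathcal NE>\dim E\qquad(0\ne E\ne V).\tag{5.1}$$

We use a theorem of Shapiro [14]: *if Hermitian matrices $A,B$ of size at most five have no common nontrivial invariant subspace, then $\det(xI+yA+zB)$ has no repeated factor.* Thus $yA+zB$ has simple spectrum for all but finitely many $[y:z]$. In particular there are only finitely many *double kernels*, meaning two-dimensional kernels of members of $\mathcal N$.

Write $u\wedge v=uv^T-vu^T$. For symmetric $Q$,
$$[uv^T+vu^T,Q]=u\wedge Qv+v\wedge Qu.\tag{5.2}$$
The following observation is a real version of the commutator relation in [3, 11].

**(∗)** If $D$ is real symmetric, $e$ is cyclic for $D$, and $[D,A],[D,B]\in e\wedge V$, then $D|_{e^\perp}$ is a simple real shift.

All dimensions of sets in this section are semialgebraic dimensions.

### 5.1. The case $\operatorname{rank}[A,B]=2$

We may assume that $A$ has simple spectrum. An eigenvector of $A$ orthogonal to $\operatorname{ran}[A,B]$ would lie in $\ker[A,B]$ and be an eigenvector of $B$, contrary to (5.1). So some $e\in\operatorname{ran}[A,B]$ is cyclic for $A$. Since $[A,B]\in e\wedge V$, (∗) applies with $D=A$.

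This covers $n\le3$, and also the case where $\mathcal N$ contains a matrix of rank one.

### 5.2. The case where $n=5$ and $\mathcal N$ contains a matrix of rank two

Take that matrix to be $A$. Let $K=\ker A$, and put
$$B_1=P_KB|_K,\qquad B_2=P_KB^2|_K,\qquad R=P_{K^\perp}B|_K.$$
The matrices $I,B_1,B_2$ are linearly independent. Otherwise $R^TR=B_2-B_1^2$ commutes with $B_1$, and the nonzero space $\ker R$ violates (5.1).

A repeated factor of the cubic $\det(xI+yB_1+zB_2)$ would be real and linear. It would give a two-dimensional space of symmetric matrices of rank at most one, which is impossible. So $B_2-\sigma B_1$ has simple spectrum for all but finitely many $\sigma$, and is never scalar. Hence
$$\Lambda=\{(\sigma,\tau,[k]):(B_2-\sigma B_1-\tau)k=0\}\subset\mathbb R^2\times\mathbb P(K)$$
has dimension one.

The symmetric matrices $G$ vanishing on $K$ form a three-dimensional space. Call $G$ *bad* if $k$, $Bk$ and $(B+G)^2k$ are dependent for some $0\neq k\in K$. This is a closed condition. Since $k$ and $Bk$ are independent, it means that
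$$B^2k+GRk=\sigma Bk+\tau k$$
for some $\sigma,\tau$. Projecting to $K$ gives $(\sigma,\tau,[k])\in\Lambda$. Also $Rk\ne0$, since otherwise $\operatorname{span}(k,Bk)$ violates (5.1). So each point of $\Lambda$ allows at most a line of matrices $G$, and the bad set has dimension at most two.

Choose $G$ that is not bad and is positive definite on $K^\perp$. By simultaneous diagonalization there is a basis $a_1,a_2$ of $K^\perp$ such that $A$ and $G$ are both combinations of $a_1a_1^T$ and $a_2a_2^T$.

We claim that $a_1$ is cyclic for $B+sa_2a_2^T$ for some $s$. Otherwise each of these matrices has an eigenvector $u_s\perp a_1$, with eigenvalue $\lambda_s$. By (5.1), $\langle u_s,a_2\rangle\ne0$. The identity
$$(\lambda_s-\lambda_{s'})\langle u_s,u_{s'}\rangle=(s-s')\langle u_s,a_2\rangle\langle u_{s'},a_2\rangle$$
shows that the $\lambda_s$ are distinct. So $\langle(B-\lambda)^{-1}a_2,a_1\rangle$ has infinitely many zeros and vanishes identically. The $B$-cyclic subspace of $a_2$ is then orthogonal to $a_1$ and violates (5.1). This proves the claim, which also holds with $a_1,a_2$ exchanged.

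Cyclicity is Zariski open. After slightly changing the two coefficients of $G$, we may therefore assume that both $a_1$ and $a_2$ are cyclic for $B+G$. Let $(u_j)$ be an orthonormal eigenbasis of $B+G$, and define
$$Du_j=\frac{\langle u_j,a_1\rangle}{\langle u_j,a_2\rangle}\,u_j.$$
If two of these ratios were equal, the span of two $u_j$ would meet $K$ nontrivially, and $G$ would be bad. So $a_1$ is cyclic for $D$. Moreover $[D,B+G]=0$ and $Da_2=a_1$. By (5.2), $[D,a_ja_j^T]\in a_1\wedge V$ for $j=1,2$. Thus (∗) applies with $e=a_1$.

### 5.3. The remaining cases

We may now assume that $n\in\{4,5\}$, that $\operatorname{rank}[A,B]=4$, and that every nonzero member of $\mathcal N$ has a kernel of dimension at most two. **Suppose that there is no simple real shift.**

The set $\Gamma=\{[v]:\dim\mathcal Nv=2\}$ consists of the eigenlines of the nonscalar members of $\mathcal N$, so it has dimension one. For $[v]\in\Gamma$ put $W_v=(\mathcal Nv)^\perp$.

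Let $U=e^\perp$, where $[e]$ is *generic*, that is, outside finitely many semialgebraic sets of dimension less than $n-1$. Then $\Gamma\cap\mathbb P(U)$ is finite, and it avoids any finite set specified in advance. Also $e$ lies in none of the planes $\mathcal Nv$, $[v]\in\Gamma$.

Let $\mathcal L$ be the space of real shifts on $U$. Counting the equations in (2.1) gives
$$\dim\mathcal L\ge n(n-1)-3\binom{n-1}2,$$
which is $3$ for $n=4$ and $2$ for $n=5$.

**Claim.** Every nonscalar $X\in\mathcal L$ has an eigenvector in $\Gamma$.

Subtract a multiple of $\iota$ so that $K=\ker X\ne0$. By (2.1), $\mathcal NK\perp\operatorname{ran}X$, and so $\dim\mathcal NK=\dim K+1$.

If $X=\ell(\cdot)v$ had rank one, (2.1) would give $\langle Qv,\cdot\rangle|_U\in\mathbb R\ell$ for all $Q\in\mathcal N$. Then $\mathcal Nv$ would be a plane containing $e$, which is excluded. So either $\dim K=1$ and $K\in\Gamma$, or $n=5$ and $\dim K=2$. In the second case, the determinant of the map $\mathcal N\to\mathcal NK$, $Q\mapsto Qv$, is a real cubic form in $v\in K$. It has a nontrivial zero, which proves the claim.

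### 5.4. Dimension four

By the claim, $\mathcal L$ is a finite union of subspaces, each having a common eigenvector in $\Gamma$. So a single $[v]\in\Gamma\cap\mathbb P(U)$ is an eigenvector of every member of $\mathcal L$.

The members that kill $v$ form a space of dimension at least two inside the four-dimensional space $\operatorname{Hom}(U/v,W_v)$. Each $Q\in\mathcal N$ imposes one linear equation (2.1) on that space. Hence some $Q\ne0$ imposes the trivial equation, which means that $QW_v\subset\mathbb Re$.

This $Q$ is singular. The pairs $([v],[Q])$ with $[v]\in\Gamma$ and $Q$ singular form a set of dimension at most two, so genericity excludes $QW_v=\mathbb Re$. Thus $W_v$ is one of the finitely many double kernels $K$. Then $v\in(\mathcal NK)^\perp$, a space of dimension at most one. So $[v]$ belongs to a finite set independent of $U$, contrary to genericity.

### 5.5. Dimension five

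For $[v]\in\Gamma$ define $\Phi_v:\operatorname{Hom}(W_v,V/v)\to\mathcal N^*\otimes\Lambda^2W_v^*$ by
$$\Phi_v(Y)(Q;w,w')=\langle QYw,w'\rangle-\langle QYw',w\rangle.\tag{5.3}$$
The source has dimension $12$ and the target has dimension $9$. Call $v$ *ordinary* if $\Phi_v$ is onto. Its kernel is then three-dimensional, and it contains the natural injection $W_v\to V/v$.

**Step 1. Infinitely many points of $\Gamma$ are not ordinary.**

By the proof of the claim, a generic $U$ carries a shift $X$ whose kernel $K$ has dimension one or two and contains some $[v]\in\Gamma$. We show that a fixed ordinary $v$ arises in this way for at most a two-dimensional set of hyperplanes $U$.

If $K=\mathbb Rv$, then $X:U/v\to W_v$ is bijective. Its inverse lies in $\ker\Phi_v$ and has range $U/v$. So $U$ is determined by a point of the projective plane $\mathbb P(\ker\Phi_v)$.

If $\dim K=2$, then $E=(\mathcal NK)^\perp$ is a plane in $W_v$, and $K=(\mathcal NE)^\perp$ by (5.1). A rank-one map with kernel $E$ and range $K/v$ belongs to $\ker\Phi_v$. Different choices of $K$ give maps with different kernels and different ranges. Any three such maps $\ell_j(\cdot)y_j$ are therefore linearly independent, and span $\ker\Phi_v$. This space contains an injection, so the $\ell_j$ are independent and so are the $y_j$. The span then contains no other rank-one maps, up to scalars. Thus there are at most three choices of $K$, and each lies in a two-dimensional set of hyperplanes.

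Since $\dim\Gamma=1$, ordinary points account for at most a three-dimensional set of hyperplanes. So every generic $U$ contains a point of $\Gamma$ that is not ordinary, and there must be infinitely many such points.

**Step 2. There is a double kernel $K$ such that $E=(\mathcal NK)^\perp$ is a plane containing infinitely many points of $\Gamma$.**

Let $v$ be not ordinary, and let $w_1,w_2,w_3$ be a basis of $W_v$. There are $Q_1,Q_2,Q_3\in\mathcal N$, not all zero, with
$$\sum_{\rm cyclic}\Phi_v(Y)(Q_1;w_2,w_3)=0\quad\text{for all }Y.$$
This says that $Q_iw_j=Q_jw_i$ for all $i,j$. Equivalently, there is a nonzero linear map $w\mapsto Q_w$ from $W_v$ to $\mathcal N$ with $Q_ww'=Q_{w'}w$.

Suppose this map is bijective, and take $w$ with $Q_w=I$. Then $w'=Q_{w'}w$ for all $w'\in W_v$. Hence $W_v=\mathcal Nw$ and $ABw=BAw$. Since $\ker[A,B]$ is a line, this determines $W_v$. By (5.1) it also determines $\mathbb Rv=(\mathcal NW_v)^\perp$. So this happens for at most one $[v]$.

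Otherwise $Q_w=0$ for some $w\ne0$. Every $Q_{w'}$ kills every such $w$. Since $\dim\mathcal Nw\ge2$, the map has rank one. Its kernel $K\subset W_v$ is then a double kernel, and $v\in(\mathcal NK)^\perp$. These spaces are finite in number and have dimension at most two. Step 2 now follows from Step 1.

**Step 3. An explicit simple shift.**

We may assume that $K=\ker A$. Choose an orthonormal basis with
$$K=\operatorname{span}(f_1,f_2),\qquad\mathcal NK=K\oplus\mathbb Rf_3,\qquad E=\operatorname{span}(f_4,f_5),\qquad Bf_1\in K.$$
Then $f_1$ spans $\ker[A,B]$. By (5.1), $\langle Bf_1,f_2\rangle$ and $\langle Bf_2,f_3\rangle$ are nonzero.

Let $A_E,B_E$ be the compressions to $E$, and put $a=P_EAf_3$ and $b=P_EBf_3$. For $v\in E$, the determinant of $v,Av,Bv$ in $\mathbb Rf_3\oplus E$ is a cubic form with infinitely many projective zeros. So it vanishes identically:
$$\langle b,v\rangle\det(v,A_Ev)=\langle a,v\rangle\det(v,B_Ev)\qquad(v\in E).\tag{5.4}$$

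The vectors $a,b$ are not both zero, by (5.1). If they were dependent, a nonzero combination of $A$ and $B$ would preserve $E$, and by (5.4) it would be scalar on $E$. A nonzero vector of $E$ orthogonal to $a$ and $b$ would then lie in $\ker[A,B]$, which is impossible.

So $a,b$ are independent. By (5.4), the two determinants equal $\langle a,v\rangle\langle l,v\rangle$ and $\langle b,v\rangle\langle l,v\rangle$ for a single $l\in E$. Both quadratic forms have trace zero, because $A_E$ and $B_E$ are symmetric. Hence $l\perp a,b$. Thus $l=0$, and $A_E,B_E$ are scalar.

Rotate $f_4,f_5$, rescale $A$, and replace $B$ by a suitable combination of $I,A,B$. We can then arrange that $a=f_4$, $b=f_5$, $A_E=\mu I$ and $B_E=0$. That is,
$$Af_3=\alpha f_3+f_4=:e,\qquad Af_4=f_3+\mu f_4,\qquad Af_5=\mu f_5,$$
$$B=B_K+c(f_2f_3^T+f_3f_2^T)+\beta f_3f_3^T+(f_3f_5^T+f_5f_3^T),$$
where $B_K$ is supported on $K$. Write $\equiv$ for equality modulo $e\wedge V$. By (5.2), $[B,A]\equiv\mu f_3\wedge f_5$. Since $[A,B]$ has rank four, $\mu\ne0$.

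For real $s$ put
$$D_s=B+\mu(f_4f_5^T+f_5f_4^T)+sf_4f_4^T.$$
Using (5.2) and $f_4\wedge f_3=e\wedge f_3$, we get
$$[D_s,A]\equiv\mu f_3\wedge f_5+\mu f_5\wedge f_3+sf_4\wedge f_3\equiv0,\qquad[D_s,B]=\mu f_4\wedge f_3\equiv0.$$

In the order $f_1,f_2,f_3,f_5,f_4$, the matrix $D_s$ is tridiagonal with nonzero off-diagonal entries, and $s$ is its last diagonal entry. An eigenvector with eigenvalue $\lambda$ is therefore proportional to $(p_0(\lambda),\dots,p_4(\lambda))$, where $p_j$ is a polynomial of degree $j$ independent of $s$. It is orthogonal to $e$ only if $\alpha p_2(\lambda)+p_4(\lambda)=0$, which has at most four roots. Each root is an eigenvalue for at most one $s$, because the last row reads $\mu p_3+(s-\lambda)p_4=0$, and $p_3,p_4$ have no common zero.

So $e$ is cyclic for some $D_s$, and (∗) gives a simple real shift. This contradiction completes the proof of Theorem A. ∎

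## 6. Generic matrices: proof of Theorem B

Reducible symmetric matrices lie in the proper real algebraic subset where the commutant of $\{A,B\}$ has dimension greater than one. So the case $n\le5$ follows from Theorem A.

### 6.1. The variety of shifts

Let $V=\mathbb C^n$. Let $\mathcal A$ be the space of *nets*, that is, triples $(Q_1,Q_2,Q_3)$ of symmetric bilinear forms on $V$. We write $\mathcal N$ for their span.

On the space $\mathbb P^{n-1}$ of hyperplanes, let $\mathcal U$ be the tautological bundle and put
$$\mathcal E=\operatorname{Hom}(\mathcal U,V)/\mathbb C\iota,\qquad\mathcal F=(\Lambda^2\mathcal U^*)^{\oplus3}.$$
Let $\mathbf P$ be the bundle of lines in $\mathcal E$. It has dimension $n^2-3$. The equations $Q_i(Xu,u')=Q_i(Xu',u)$ define a section $s$ of $\mathcal F(1)=\mathcal F\otimes\mathcal O_{\mathbf P}(1)$. Let $Z$ be its zero scheme, and $Z^\circ$ the open part where $X$ is simple. The expected dimension is
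$$\delta_n=n^2-3-3\binom{n-1}2=1+\frac{(n-2)(7-n)}2.$$

**Lemma 6.1.**

1. For a general net, $Z^\circ$ is empty or smooth of dimension $\delta_n$.
2. For $n=6$, the set of pairs (net, point of $Z$) has dimension at most $\dim\mathcal A+3$. For a general net, $\dim(Z\setminus Z^\circ)\le2$.
3. For $n=7$ and a general net, every point of $Z\setminus Z^\circ$ is represented by a map of rank one.

*Proof.* Given $(U,X)$, let $V_1$ be the largest $X$-invariant subspace of $U$. Let $m=\dim V_1$, let $r$ be the number of distinct eigenvalues of $X|_{V_1}$, and let $c$ be the dimension of its commutant. Stratify $\mathbf P$ by the Jordan type of $X|_{V_1}$.

For fixed $U$, choosing $V_1$, then $X|_{V_1}$, and then the rest of $X$ takes
$$m(n-1-m)+(m^2-c+r)+n(n-1-m)$$
parameters. So the stratum has codimension $m+c-r$.

Lemma 2.1, applied modulo $V_1$, gives a chain $v_0,Xv_0,\dots,X^{n-m-1}v_0$ spanning a complement to $V_1$. A symmetric form $Q$ with $Q(Xu,u')=Q(Xu',u)$ consists of three pieces:

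- a Hankel form on the chain, with $2(n-m)-1$ parameters;
- the functional $Q(v_0,\cdot)$ on $V_1$, which determines all mixed terms and has $m$ parameters;
- a symmetric form on $V_1$ for which $X$ is self-adjoint, with $(c+m)/2$ parameters.

For the last count, a Jordan block of size $p$ contributes $p$. An unordered pair of blocks of sizes $p,q$ with the same eigenvalue contributes $\min(p,q)$, while it contributes twice that to $c$.

The total is $2n-1+(c-m)/2$, and $2n-1=\binom{n+1}2-\binom{n-1}2$. Hence the pairs (net, point of $Z$) over this stratum form a set of dimension
$$\dim\mathcal A+\delta_n+\sum_\lambda\varepsilon_\lambda,\qquad\varepsilon_\lambda=\frac{c_\lambda-5m_\lambda+2}2,$$
where $m_\lambda$ and $c_\lambda$ refer to the generalized eigenspaces. Over the simple stratum these pairs form a vector bundle, so generic smoothness gives (1).

If $m_\lambda\le4$, then $c_\lambda\le m_\lambda^2$ gives $\varepsilon_\lambda\le-1$. If $m_\lambda=5$ and $X$ is not scalar on that space, then $c_\lambda\le17$ and $\varepsilon_\lambda\le-3$. This proves (2).

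Now let $n=7$, so that $\delta_7=1$, and suppose that no $X-\lambda\iota$ has rank one. If $m_\lambda=6$, then $c_\lambda\le20$ and $\varepsilon_\lambda\le-4$. So $m=6$ implies $\sum\varepsilon_\lambda\le-2$, and such a stratum misses a general $Z$.

If $1\le m\le5$, the stratum meets a general $Z$ in a finite set. But any solution in it moves in the family
$$U_t=(\iota+tX)U,\qquad X_t=X(\iota+tX)^{-1}.$$
For small $t$ these are solutions in the same stratum, and $U_t$ is not constant because $XU\not\subset U$. So the finite set is empty. ∎

All the genericity properties we use are $GL_n$-invariant. The nets $(I,A,B)$ with $A,B$ real symmetric have Zariski dense $GL_n$-saturation. Hence $(I,A,B)$ is general whenever $A+iB$ lies outside a proper real algebraic subset.

For $n\ge8$ we have $\delta_n<0$, so $Z^\circ$ is empty. Lemma 2.3, Proposition 2.2 and Theorem C now prove Theorem B for $n\ge8$.

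For $n=6,7$ it remains to find a real point of $Z^\circ$. Let $h$ be the hyperplane class of $\mathbb P^{n-1}$, and let $\xi=c_1(\mathcal O_{\mathbf P}(1))$. The sequence $0\to\mathcal O(-h)\to V^*\to\mathcal U^*\to0$ gives
$$c(\mathcal E)=(1-h)^{-n},\qquad c(\Lambda^2\mathcal U^*)=(1-2h)(1-h)^{-n}.$$
Pushing forward to $\mathbb P^{n-1}$ [4, Ch. 3], the number $\int_{\mathbf P}h\,\xi^{\delta_n-1}c_{\rm top}(\mathcal F(1))$ is the coefficient of $h^{n-2}$ in $c(\mathcal F)/c(\mathcal E)=(1-2h)^3(1-h)^{-2n}$. Thus
$$\int_{\mathbf P}h\,\xi^{\delta_n-1}c_{\rm top}(\mathcal F(1))=\begin{cases}1365-2184+936-96=21,&n=6,\\8568-14280+6720-840=168,&n=7.\end{cases}\tag{6.1}$$

### 6.2. Dimension six

By Lemma 6.1, $Z$ has the expected dimension three, so its cycle represents $c_{\rm top}(\mathcal F(1))$. For large $N$, the classes $H_1=H_2=\xi+2Nh$ and $H_3=2H_1+h$ are very ample over $\mathbb R$. General real divisors in these classes cut $Z$ in a finite set disjoint from $Z\setminus Z^\circ$.

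We have $H_1H_2H_3\equiv h\xi^2\pmod2$. So by (6.1) the resulting zero-cycle has odd degree. It is invariant under complex conjugation, and therefore contains a real point.

### 6.3. Dimension seven

**The simple solutions.** Given a point of $Z^\circ$, use Lemma 2.1 to identify $V$ with the binary sextics. Each $Q_i$ then has the form $L_i(pq)$. For every nonzero linear form $\ell$, multiplication by $\ell'/\ell$ on the multiples of $\ell$ is again a simple solution, where $\ell'$ is any linear form independent of $\ell$. These solutions form a curve $R\cong\mathbb P^1$ in $Z^\circ$, which projects isomorphically onto a rational normal sextic.

By Lemma 6.1(1), $Z^\circ$ is a disjoint union of some number $\nu$ of such reduced curves, each of $h$-degree six. We will show that $\nu=7$.

**The other solutions.** For a general net, the curve $\Delta=\{\det Q=0\}\subset\mathbb P(\mathcal N)$ is smooth, of degree $7$ and genus $15$, and each $Q\in\Delta$ has a one-dimensional kernel $\mathbb Cv$. This follows from Bertini's theorem, since corank at least two has codimension three. The space $\mathcal Nv\subset V^*$ has dimension two, because $\Delta$ contains no line. Its annihilator $W$ does not contain $v$, because the differential of $\det$ at $Q$ is proportional to $Q'\mapsto Q'(v,v)$.

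A rank-one map $X=\ell(\cdot)v$ on $U=\ker e$ is a solution exactly when $\mathcal Nv=\operatorname{span}(e,\ell)$. Let $\mathcal G$ be the rank-two bundle on $\Delta$ with fibres $\mathcal Nv$. By Lemma 6.1(3), $\Sigma=Z\setminus Z^\circ$ is the bijective image of the ruled surface of lines in $\mathcal G$.

**The scheme $Z$ is smooth along $\Sigma$.** Define $\Phi_v$ as in (5.3), using the bilinear forms. Its source now has dimension $30$. We first show that, for a general net, it has rank $29$ for every $v$.

Fix $v$, a five-dimensional space $W\not\ni v$, and a complement $V'\supset W$ to $v$. The equations $Q_i(v,W)=0$ impose $15$ conditions and leave the restricted net on $V'$ arbitrary. The kernel of $\Phi_v$ is the space of solutions for this restricted net on the hyperplane $W\subset V'$. By Lemma 6.1(2) and the transitivity of $GL_6$ on $\mathbb P^5$, the existence of a nonscalar solution has codimension at least two. The pair $([v],W)$ varies in dimension $6+10=16<15+2$. So for a general net, $\ker\Phi_v$ is always one-dimensional.

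Now consider a point $X=\ell(\cdot)v$ of $\Sigma$, and write $U=W\oplus\mathbb Cu_0$ with $Xu_0=v$. Moving $(U,X)$ by $g\in GL(V)$ leaves the equations on $W\times W$ satisfied. The $15$ equations on $u_0\times W$ have derivatives
$$Q_i(\dot gv,w)+Q_i(v,\dot gw).$$
These can be prescribed arbitrarily. Indeed, choose the basis of $\mathcal N$ so that $Q_1v=0$. Since $v\notin W$, the vector $\dot gv$ gives any functional on $W$ for $i=1$. The independent choice of $\dot g|_W$ then adjusts $i=2,3$.

Varying $X$ changes the equations on $W\times W$ by $\Phi_v$. Hence $ds$ has rank at least $15+29=44$. Since $\dim\mathbf P=46$, the scheme $Z$ is smooth along the surface $\Sigma$. By Zariski's main theorem, $\Sigma$ is isomorphic to the ruled surface.

**The count.** By the excess intersection formula [4, §§6.3, 9.1], the smooth component $\Sigma$ contributes to $c_{\rm top}(\mathcal F(1))$ the class
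$$c_1(\mathcal F(1))-c_1(T_{\mathbf P})-K_\Sigma=(15h+45\xi)-(14h+41\xi)-K_\Sigma=h+4\xi-K_\Sigma$$
on $\Sigma$.

Let $\mathcal J$ be the kernel line bundle on $\Delta$. The adjugate matrix trivializes $\mathcal J^{\otimes2}(6)$, so $\deg\mathcal J=-21$. Since $\mathcal G=(\mathcal N/\mathcal O_\Delta(-1))\otimes\mathcal J$, we have $\deg\mathcal G=7-42=-35$. If $f$ is the fibre class of $\Sigma$, then
$$h^2=35,\qquad hf=1,\qquad K_\Sigma=-2h+(35+28)f.$$
The line spanned by $\ell(\cdot)v$ is the fibre of $(\mathcal G/\mathcal O(-h))\otimes\mathcal J$, so $\xi=56f-h$ on $\Sigma$. The contribution of $\Sigma$ is therefore $161f-h$, which has $h$-degree $126$. By (6.1),
$$6\nu=168-126,\qquad\text{so}\qquad\nu=7.$$

**A real point.** For the real net $(I,A,B)$, complex conjugation $\sigma$ permutes the seven curves, so it preserves one of them, say $R$. Suppose that $R$ has no real point. In a suitable coordinate, $\sigma$ then acts on $R\cong\mathbb P^1$ by $x\mapsto-1/\bar x$.

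A projective transformation is determined by its restriction to a rational normal curve. So on $V=\mathcal P_7$ we have $\sigma(x^j)=\gamma(-1)^jx^{6-j}$ for a constant $\gamma$. The form $Q_1(p,q)=L_1(pq)$ is the standard bilinear form on $\mathbb C^7$, and hence
$$0<Q_1(x^j,\sigma x^j)=\gamma(-1)^jL_1(x^6)\qquad(j=0,1).$$
This is impossible. So $R$ has a real point, which gives a simple real shift. Proposition 2.2 completes the proof of Theorem B. ∎

## References

1. J. Chipalkatti, *Apolar schemes of algebraic forms*, arXiv:math/0503106.
2. J. A. Cima, S. R. Garcia, W. T. Ross, W. R. Wogen, *Truncated Toeplitz operators: spatial isomorphism, unitary equivalence, and similarity*, Indiana Univ. Math. J. 59 (2010), 595–620.
3. J. A. Cima, W. T. Ross, W. R. Wogen, *Truncated Toeplitz operators on finite dimensional spaces*, Oper. Matrices 2 (2008), 357–369.
4. W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
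5. S. R. Garcia, *Three questions about complex symmetric operators*, Integral Equations Operator Theory 72 (2012).
6. S. R. Garcia, B. Lutz, D. Timotin, *Two remarks about nilpotent operators of order two*, arXiv:1206.5523.
7. S. R. Garcia, D. E. Poore, W. T. Ross, *Unitary equivalence to a truncated Toeplitz operator: analytic symbols*, Proc. Amer. Math. Soc. 140 (2012), 1281–1295.
8. S. R. Garcia, W. T. Ross, *Recent progress on truncated Toeplitz operators*, in *Blaschke Products and Their Applications*, Fields Inst. Commun. 65 (2013), 275–319.
9. S. R. Garcia, J. E. Tener, *Unitary equivalence of a matrix to its transpose*, J. Operator Theory 68 (2012).
10. R. O'Loughlin, *Nearly invariant subspaces with applications to truncated Toeplitz operators*, arXiv:2005.00378. (The division property of kernels in §4 is a form of the near invariance studied there.)
11. R. O'Loughlin, *Semialgebraic dimension and truncated Toeplitz models for complex symmetric matrices*, arXiv:2607.14019.
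12. D. Sarason, *Algebraic properties of truncated Toeplitz operators*, Oper. Matrices 1 (2007), 491–526.
13. F.-O. Schreyer, *Geometry and algebra of prime Fano 3-folds of genus 12*, arXiv:math/9911044.
14. H. Shapiro, *A conjecture of Kippenhahn about the characteristic polynomial of a pencil generated by two Hermitian matrices. II*, Linear Algebra Appl. 45 (1982), 97–108.
15. E. Strouse, D. Timotin, M. Zarrabi, *Unitary equivalence to truncated Toeplitz operators*, arXiv:1011.6055.
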